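# A short proof of the lower bounds on the number of limit cycles of piecewise polynomial holomorphic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasull, Rondón and da Silva proved three theorems on the number of limit cycles of piecewise polynomial holomorphic systems with a straight line of discontinuity. We derive all three from the fact that the integral of $dz/F(z)$ along an orbit of $\dot z=F(z)$ is real. No Lyapunov quantity has to be computed, and every step can be checked by hand, including an explicit piecewise linear example with 3 limit cycles. The same argument gives $2n-1$ small hyperbolic limit cycles in every degree $n$.

## 1. Introduction

Models with switches or dry friction lead to differential equations whose right-hand side jumps across a line. The jump can create limit cycles even when neither of the two vector fields has any. Holomorphic equations are an example: they have no limit cycles, but Gouveia, Rondón and da Silva [8] obtained one by joining two linear holomorphic equations.

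We consider the piecewise polynomial holomorphic systems

$$
\begin{cases}
\dot z=F^+(z), & \operatorname{Im}z>0,\\
\dot z=F^-(z), & \operatorname{Im}z<0,
\end{cases}\tag{1}
$$

where $F^\pm$ are complex polynomials of degrees $n^\pm\ge1$, with Filippov's convention [2] on the real axis. All the limit cycles that we construct cross this axis transversally.

As in [7], $\mathcal L_{n^+,n^-}$ denotes the maximum number of limit cycles of (1). The maximum number of hyperbolic limit cycles that can bifurcate from the origin is denoted by $\mathcal L^0_{n^+,n^-}$. Both numbers are symmetric in $n^+$ and $n^-$, by the change $(z,t)\mapsto(\bar z,-t)$.

Our purpose is to simplify the proofs of Theorems A, B and C of Gasull, Rondón and da Silva [7]. We use the following tools.

- **The first integral $\operatorname{Im}\int dz/F$.** It is classical, and was applied to piecewise systems in [8]. We use it to write the displacement function as one real integral. This is close in spirit to the description of linear half-return maps by Carmona and Fernández-Sánchez [1].
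- **Factorization of real polynomials.** In particular, we use the classical fact that a polynomial which is positive on $\mathbb R$ equals $|q(x)|^2$ for some complex polynomial $q$.
- **The birth of a limit cycle from a sliding segment.** This known mechanism [2, 4] is also used in [7]. We include its proof.
- **An inversion that exchanges the origin and infinity.** We take this idea from [7]. For piecewise linear systems, the bifurcation of 3 limit cycles from infinity is due to Freire, Ponce, Torregrosa and Torres [3].

The first result is Theorem A of [7]. Square brackets denote the integer part.

**Theorem A.** *Let $F^\pm(z)=iz+\epsilon h^\pm(z)$ with $\deg h^\pm=n^\pm$, and put $N=[(3\max\{n^+,n^-\}-1)/2]$. Suppose that the averaged functions of orders one and two do not both vanish identically. Then at most $N$ limit cycles bifurcate from the periodic orbits of $\dot z=iz$, and if there are $N$ of them, all are hyperbolic. This number is attained for every pair of degrees. In particular, $\mathcal L_{n^+,n^-}\ge N$.*

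In [7] the second averaged function is obtained from iterated trigonometric integrals, and the freedom of its coefficients is asserted without details. Here we only integrate powers of $z$, and we construct a perturbation that attains the bound.

**Theorem B.** *We have $\mathcal L^0_{n,1}\ge 2n-1$ for every $n\ge1$, and $\mathcal L^0_{2,2}\ge4$. In particular, $\mathcal L^0_{n^+,n^-}$ has the following lower bounds.*

| $n^+\backslash n^-$ | 1 | 2 | 3 |
|:-:|:-:|:-:|:-:|
| **1** | 1 | 3 | 5 |
| **2** | 3 | 4 | – |
| **3** | 5 | – | – |

The table is Theorem B of [7]. To our knowledge, the bound $2n-1$ is new for $n\ge4$. The proof in [7] rests on formulas for five Lyapunov quantities, derived in a long appendix, and the recent paper [11] relies on the same formulas. We replace them by Proposition 2 below.

**Theorem C.** *Some piecewise linear holomorphic systems have 3 hyperbolic limit cycles. Hence $\mathcal L_{1,1}\ge3$.*

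For general piecewise linear systems, 3 limit cycles were found numerically by Huan and Yang [9] and proved to exist by Llibre and Ponce [10]. Other proofs appear in [3, 5, 6]. According to a recent preprint of Xu and Yu [12], such systems have at most 3 crossing limit cycles. We use none of these results.

The inequality $\mathcal L_{1,1}\ge3$ has two proofs in [7]. One uses the Lyapunov quantities. The other treats an explicit example with the Poincaré–Miranda theorem, and checks twelve sign conditions with Sturm sequences. We also give two proofs. The second shows, by comparing powers of 10, that

$$
\begin{cases}
\dot z=(\lambda+i)\big(z+u+v(\lambda+i)\big), & \operatorname{Im}z>0,\\
\dot z=(1+i)(z+1+i), & \operatorname{Im}z<0,
\end{cases}\tag{2}
$$

has at least 3 nested limit cycles for

$$
\lambda=-1-10^{-15},\qquad u=10^{-8},\qquad v=1+10^{-3}.\tag{3}
$$

Section 2 contains the preliminary results. Sections 3, 4 and 5 prove Theorems A, B and C, respectively.

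## 2. Preliminaries

### 2.1. The half-return maps

Throughout the paper we write

$$
F^\pm(z)=\frac{iz}{G^\pm(z)}.
$$

We work in a disc or an annulus, centered at the origin, in which $G^\pm$ are holomorphic and $\operatorname{Re}G^\pm>0$. In polar coordinates $z=Re^{i\theta}$ we then have $\dot\theta>0$ and

$$
\frac{dR}{d\theta}=R\,\frac{\operatorname{Im}G^\pm}{\operatorname{Re}G^\pm}.\tag{4}
$$

Let $\rho^\pm(r)$ be the value at $\theta=\pm\pi$ of the solution with $R(0)=r>0$. Thus an orbit arc of $F^+$ joins $r$ and $-\rho^+(r)$ in the upper half-plane, and an orbit arc of $F^-$ joins $r$ and $-\rho^-(r)$ in the lower one.

The maps $\rho^\pm$ are analytic and have positive derivative. The return map is $(\rho^-)^{-1}\circ\rho^+$. Hence isolated zeros of $\rho^+-\rho^-$ correspond to limit cycles, and simple zeros to hyperbolic ones.

**Lemma 1.** *We have*

$$
\operatorname{Re}\int_r^{-\rho^\pm(r)}G^\pm(z)\,\frac{dz}{z}=0
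$$

*along any path in the domain that avoids the origin and lies in $\pm\operatorname{Im}z\ge0$.*

*Proof.* Along the orbit arc, $G^\pm(z)\,dz/z=i\,dt$. By Cauchy's theorem, all these paths give the same integral. ∎

### 2.2. The averaging method

Let $F^\pm=iz+\epsilon h^\pm$. For $r$ in a compact interval $I\subset(0,\infty)$ and $\epsilon$ small, the maps $\rho^\pm$ are analytic in $(r,\epsilon)$. The averaged functions $M_1$ and $M_2$ are the coefficients in

$$
\rho^+(r)-\rho^-(r)=\epsilon M_1(r)+\epsilon^2M_2(r)+O(\epsilon^3).
$$

They are the functions of [7, Section 2.1], whose integral expressions come from differentiating (4) with respect to $\epsilon$.

Let $M_l$ be the first one that is not identically zero. Then $\epsilon^{-l}(\rho^+-\rho^-)$ tends to $M_l$, together with all its derivatives. So each simple zero of $M_l$ gives a hyperbolic limit cycle. Moreover, by Rolle's theorem, for small $\epsilon\neq0$ the function $\rho^+-\rho^-$ has no more zeros in $I$ than $M_l$, counting multiplicities.

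### 2.3. A substitute for the Lyapunov quantities

Suppose now that the domain is a disc and that $G^\pm(0)=1+i\lambda^\pm$, with $\lambda^\pm$ real. Equation (4) is then analytic at $R=0$. Hence $\rho^\pm$ are analytic at $r=0$, and

$$
\rho^\pm(r)=\mu^\pm r+O(r^2),\qquad \mu^\pm=e^{\pm\pi\lambda^\pm}.\tag{5}
$$

For real $x$, put

$$
d_0=\pi(\lambda^++\lambda^-),\qquad
E(x)=\frac{\operatorname{Re}G^+(x)-\operatorname{Re}G^-(x)}{x}=\sum_{j\ge1}d_jx^{j-1}.
$$

**Proposition 2.** *For $r>0$, the function*

$$
\Delta(r)=d_0+\int_{-\rho^-(r)}^{r}E(x)\,dx\tag{6}
$$

*is the product of $\rho^+(r)-\rho^-(r)$ and a positive analytic function.*

*Proof.* Split $G^\pm(z)/z$ into $(1+i\lambda^\pm)/z$ and a function holomorphic in the disc. In Lemma 1, the first part contributes $\log(\rho^\pm/r)\mp\pi\lambda^\pm$, and the second can be integrated along the real axis. This gives $\Phi^\pm(r,\rho^\pm)=\pm\pi\lambda^\pm$, where

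$$
\Phi^\pm(r,\rho)=\log\frac\rho r-\int_{-\rho}^{r}\frac{\operatorname{Re}G^\pm(x)-1}{x}\,dx.
$$

Therefore

$$
\Phi^+(r,\rho^+)-\Phi^+(r,\rho^-)=d_0+\Phi^-(r,\rho^-)-\Phi^+(r,\rho^-)=\Delta(r).
$$

Since $\partial_\rho\Phi^+=\operatorname{Re}G^+(-\rho)/\rho>0$, the result follows. ∎

We now use (6) to produce small limit cycles. Fix $k\ge1$ and put $\mu=e^{-\pi}$. For each $j\ge1$, the integral $\int_{-\mu s}^s t^{j-1}dt$ is a positive multiple of $s^j$. So there are a real number $\delta\ne0$ and a monic real polynomial $Q$ of degree $k-1$ such that

$$
\delta+\int_{-\mu s}^{s}Q(t)\,dt=\kappa\,(s-1)(s-2)\cdots(s-k),\qquad\kappa>0.\tag{7}
$$

**Proposition 3.** *Fix $G^-$ with $\lambda^-=1$. Let $G^+$ depend on $\epsilon>0$ and converge uniformly near the origin as $\epsilon\to0$. Suppose that, for some real $K\ne0$,*

$$
d_0=K\delta\epsilon^k\qquad\text{and}\qquad\epsilon^{1-k}E(\epsilon t)\to KQ(t)
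$$

*uniformly on bounded intervals. Then, for small $\epsilon$, system (1) has $k$ hyperbolic limit cycles, which shrink to the origin as $\epsilon\to0$.*

*Proof.* On a fixed small disc, the quotient in (4) is bounded uniformly in $\epsilon$. Hence $\rho^\pm$ are defined on a fixed interval, and the arcs through $r$ have size $O(r)$. By (6),

$$
\epsilon^{-k}\Delta(\epsilon s)=K\delta+\int_{-\rho^-(\epsilon s)/\epsilon}^{s}\epsilon^{1-k}E(\epsilon t)\,dt.
$$

By (5), $\rho^-(\epsilon s)/\epsilon$ tends to $\mu s$ in $C^1[0,k+1]$. So the right-hand side tends to $K\kappa(s-1)\cdots(s-k)$ in $C^1[0,k+1]$. For small $\epsilon$ it therefore has simple zeros near $1,\dots,k$. ∎

## 3. Proof of Theorem A

The change $(z,t)\mapsto(\bar z,-t)$ preserves $\dot z=iz$ and exchanges $\rho^+$ and $\rho^-$. We may therefore assume that $n=n^+\ge n^-$.

Let $\mathcal V$ be the real span of the even powers $1,r^2,\dots,r^{2n-2}$ and of the odd powers $r^j$ with $1\le j\le n$. Its dimension is $n+[(n+1)/2]=N+1$. By Descartes' rule, a real polynomial with $p\ge1$ nonzero terms has at most $p-1$ positive zeros, counting multiplicities. By Section 2.2, the upper bound and the hyperbolicity follow if the first nonzero averaged function lies in $\mathcal V$.

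**The upper bound.** Omitting the superscripts $\pm$, write

$$
h=\sum(a_k+ib_k)z^k,\qquad b(z)=\sum b_kz^k,\qquad h^2=\sum c_kz^k,
$$

with $a_k,b_k$ real. Since $G=1+i\epsilon h/z-\epsilon^2h^2/z^2+O(\epsilon^3)$, Lemma 1 gives

$$
\log\frac\rho r=\epsilon\operatorname{Im}\int_r^{-\rho}\frac{h}{z^2}\,dz+\epsilon^2\operatorname{Re}\int_r^{-\rho}\frac{h^2}{z^3}\,dz+O(\epsilon^3).
$$

Write the left-hand side as $\epsilon m_1+\epsilon^2m_2+O(\epsilon^3)$. Then $\rho=r+\epsilon rm_1+O(\epsilon^2)$, so

$$
\operatorname{Im}\int_{-r}^{-\rho}\frac h{z^2}\,dz=-\epsilon\,\frac{m_1b(-r)}{r}+O(\epsilon^2).
$$

The integral $\int_r^{-r}z^jdz$ equals $\pm i\pi$ for $j=-1$, equals $-2r^{j+1}/(j+1)$ for even $j$, and vanishes otherwise. Hence

$$
\begin{aligned}
m_1&=\pm\pi a_1-2\sum_{k\text{ even}}\frac{b_k}{k-1}\,r^{k-1},\\
rm_2&=-m_1b(-r)\mp\pi r\operatorname{Im}c_2-2\sum_{j=0}^{n-1}\frac{\operatorname{Re}c_{2j+1}}{2j-1}\,r^{2j}.
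\end{aligned}
$$

In particular, $M_1=r(m_1^+-m_1^-)\in\mathcal V$.

If $M_1\equiv0$, then $m_1^+=m_1^-$ and the polynomial $B=b^+-b^-$ is odd. In this case $M_2=r(m_2^+-m_2^-)$, that is,

$$
M_2=m_1^+B(r)-\pi r\operatorname{Im}(c_2^++c_2^-)-2\sum_{j=0}^{n-1}\frac{\operatorname{Re}(c^+_{2j+1}-c^-_{2j+1})}{2j-1}\,r^{2j}.\tag{8}
$$

The product $m_1^+B$ is the sum of $\pi a_1^+B$ and an even polynomial of degree less than $2n$. Thus $M_2\in\mathcal V$.

**The bound is attained.** Choose a nonzero $T\in\mathcal V$ that vanishes at $1,\dots,N$. By Descartes' rule, these zeros are simple and all $N+1$ coefficients of $T$ are nonzero. We look for a perturbation with $M_2=T$ of the form

$$
h^+(z)=U(z^2)+zW(z^2)+ib(z),\qquad h^-(z)=\sigma-z.
$$

Here $\sigma\in\mathbb R$, the polynomials $U,W,b$ are real, $b$ is odd, and $W(0)=1$. Then $m_1^\pm=\pi$, so $M_1\equiv0$. If $U(y)W(y)=\sum_{j=0}^{n-1}s_jy^j$, formula (8) becomes

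$$
M_2=\pi\big(b(r)-2b_1r\big)+4(\sigma+s_0)-4\sum_{j=1}^{n-1}\frac{s_j}{2j-1}\,r^{2j}.
$$

The equation $M_2=T$ determines $b$, of degree at most $n$, and the numbers $s_1,\dots,s_{n-1}$ and $\sigma+s_0$. We are free to choose $s_0$.

If $n=1$, take $U=W=1$. If $n\ge2$, take $s_0=-s_{n-1}\ne0$. Then $S(y)=\sum s_jy^j$ has a positive root. Splitting it into real linear and quadratic factors shows that it has real divisors of every degree up to $n-1$. Let $W$ be a divisor of degree $[(n-1)/2]$, normalized by $W(0)=1$, and let $U=S/W$, which has degree $[n/2]$. In both cases $\deg h^+=n$ and $M_2=T$.

Finally, if $n^-\ge2$, add a small nonzero real multiple of $z^{n^-}$ to $h^-$. This does not change $M_1$, and the $N$ simple zeros of $M_2$ persist. ∎

## 4. Proof of Theorem B

We apply Proposition 3 to two families, and then add one limit cycle by means of a sliding segment.

**Proposition 4.** *For $n\ge2$, there is a family of degrees $(n,1)$ that satisfies the hypotheses of Proposition 3 with $k=2n-2$.*

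*Proof.* Take $\delta$ and $Q$ from (7), and put $\lambda^+=-1-\delta\epsilon^k/(2\pi)$. The monic real polynomial

$$
P(x)=1+\epsilon^{k-1}x\,Q(x/\epsilon)
$$

tends to $1+x^k$, whose roots are simple and not real. So, for small $\epsilon$, it has $n-1$ roots $\zeta_j$ in the upper half-plane, and they converge to nonzero limits. Define

$$
q(z)=\frac{1-i\lambda^+}{1+i\lambda^+}\prod_{j=1}^{n-1}\Big(1-\frac z{\zeta_j}\Big),\qquad G^+=\frac2{1+q},\qquad G^-=1+i.
$$

Then $F^+=iz(1+q)/2$ has degree $n$ and $F^-$ has degree 1. Also $G^+(0)=1+i\lambda^+$, so $d_0=-\delta\epsilon^k/2$. The polynomial $q$ converges and $q(0)\to i$, so $G^+$ converges uniformly near the origin.

Since $P(0)=1$, we have $|q(x)|^2=P(x)$ for real $x$. Hence

$$
E(x)=\frac1x\operatorname{Re}\frac{1-q(x)}{1+q(x)}
=\frac{1-|q(x)|^2}{x\,|1+q(x)|^2}
=-\frac{\epsilon^{k-1}Q(x/\epsilon)}{|1+q(x)|^2}.
$$

Thus $\epsilon^{1-k}E(\epsilon t)\to-Q(t)/2$ uniformly on bounded intervals, and the hypotheses hold with $K=-1/2$. ∎

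**Proposition 5.** *There is a family of degrees $(2,2)$ that satisfies the hypotheses of Proposition 3 with $k=3$.*

*Proof.* For real $(\lambda,u,v)$ near $(-1,0,1)$, take

$$
G^+(z)=\frac{1+i\lambda}{1-\gamma z},\quad\gamma=u+v(\lambda+i),\qquad G^-(z)=\frac{1+i}{1-(1+i)z}.\tag{9}
$$

Both $F^\pm$ are quadratic. Put $L=1+\lambda^2$. Since $(1+i\lambda)(\lambda+i)=iL$, the real parts of $(1+i\lambda)(\lambda+i)^j$ for $j=0,1,2,3$ are $1,\,0,\,-L,\,-2\lambda L$. The geometric series gives

$$
\operatorname{Re}G^+(x)=1+ux+(u^2-Lv^2)x^2+(u^3-3Luv^2-2\lambda Lv^3)x^3+\cdots.
$$

The same formula at $(\lambda,u,v)=(1,0,1)$ gives $\operatorname{Re}G^-(x)=1-2x^2-4x^3+\cdots$. Therefore

$$
\begin{aligned}
d_0&=\pi(1+\lambda), & d_1&=u,\\
d_2&=2+u^2-Lv^2,\qquad & d_3&=4+u^3-3Luv^2-2\lambda Lv^3.
\end{aligned}\tag{10}
$$

At $(-1,0,1)$ these numbers are $0,0,0,8$. Any small values of $d_0,d_1,d_2$ can be obtained by solving successively for $\lambda$, $u$ and $v>0$.

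Write $Q(t)=Q_0+Q_1t+t^2$ and choose

$$
d_0=8\delta\epsilon^3,\qquad d_1=8Q_0\epsilon^2,\qquad d_2=8Q_1\epsilon.
$$

Then $(\lambda,u,v)\to(-1,0,1)$ and $d_3\to8$. Hence $\epsilon^{-2}E(\epsilon t)\to8Q(t)$ uniformly on bounded intervals, and the hypotheses hold with $K=8$. ∎

**Proposition 6.** *In the setting of Section 2.3, suppose that $d_0\ne0$. Replace $F^-(z)$ by $F^-(z-\eta)$, where $\eta$ is small, real and of the same sign as $\mu^--\mu^+$. The new system has a hyperbolic limit cycle that shrinks to the origin as $\eta\to0$.*

*Proof.* Let $r>\max\{0,\eta\}$ be small. The upper and lower arcs through $r$ meet the real axis again at $-\rho^+(r)$ and $\eta-\rho^-(r-\eta)$. They form a crossing periodic orbit exactly when

$$
\rho^+(r)-\rho^-(r-\eta)+\eta=0.
$$

Since $d_0\ne0$, we have $\mu^+\ne\mu^-$. By (5) and the implicit function theorem, this equation has a simple root with

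$$
r=\frac{1+\mu^-}{\mu^--\mu^+}\,\eta+O(\eta^2),\qquad r-\eta=\frac{1+\mu^+}{\mu^--\mu^+}\,\eta+O(\eta^2).
$$

Both numbers are positive for the chosen sign of $\eta$. ∎

*Proof of Theorem B.* For degrees $(1,1)$, apply Proposition 6 to $G^+=G^-=1+i$.

In the other cases, take the families of Propositions 4 and 5 and fix a small $\epsilon$. By Proposition 3 there are $k$ small hyperbolic limit cycles, and $d_0\ne0$. Apply Proposition 6 with $\eta$ so small that these cycles persist and the new one lies inside them. We obtain $k+1$ hyperbolic limit cycles, that is, $2n-1$ for degrees $(n,1)$ and $4$ for degrees $(2,2)$. All of them shrink to the origin as $\epsilon$ and $\eta=\eta(\epsilon)$ tend to zero. ∎

**Remark.** Hyperbolic crossing limit cycles persist when a small multiple of $z^{n^-}$ is added to $F^-$. So Theorem B also gives $\mathcal L_{n^+,n^-}\ge2\max\{n^+,n^-\}-1$. This improves the last inequality of Theorem A whenever $\max\{n^+,n^-\}\ge2$.

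## 5. Proof of Theorem C

### 5.1. First proof

Consider the quadratic system defined by (9). The map $w=-1/z$ preserves each half-plane. It transforms the upper equation, $\dot z=L^{-1}(\lambda+i)z(1-\gamma z)$, into

$$
\dot w=-L^{-1}(\lambda+i)(w+\gamma).
$$

Likewise, it transforms the lower equation into $\dot w=-\frac12(1+i)(w+1+i)$. Reversing time and multiplying each field by a positive constant, we obtain system (2).

These operations preserve crossing limit cycles around the origin, as well as their hyperbolicity. By Propositions 3 and 5, system (2) has 3 hyperbolic limit cycles for suitable $(\lambda,u,v)$ near $(-1,0,1)$. ∎

### 5.2. Second proof: an explicit example

We show that (2) has at least 3 limit cycles for the values (3). By the change of variables above and Proposition 2, it suffices to find 3 isolated positive zeros of the function $\Delta$ associated with (9).

The numbers $\gamma$, $1+i\lambda$ and $1+i$ have modulus less than $3/2$. So, for $|z|<1/50$, the argument of $G^\pm(z)$ differs from $\mp\pi/4$ by less than $1/10$. In this disc we thus have

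$$
\operatorname{Re}G^\pm>0,\qquad \mp\frac{\operatorname{Im}G^\pm}{\operatorname{Re}G^\pm}>\frac12.
$$

By (4), $R$ decreases as $\theta$ goes from $0$ to $\pm\pi$. Hence $\rho^\pm$ are defined for $0<r\le10^{-2}$, and $m=\rho^-(r)/r$ satisfies $0<m<e^{-\pi/2}<1/4$.

For these $r$, formula (6) reads

$$
\Delta(r)=d_0+\sum_{j\ge1}\omega_jd_jr^j,\qquad \omega_j=\frac{1-(-m)^j}{j},
$$

where

$$
1<\omega_1<1.25,\qquad 0.4<\omega_2<0.5,\qquad 0.33<\omega_3<0.34,\qquad 0<\omega_j<0.25\quad(j\ge4).
$$

By (3) and (10),

$$
d_0=-10^{-15}\pi,\qquad d_1=10^{-8},\qquad 4<-10^3d_2<4.1,\qquad 8<d_3<8.1.
$$

The geometric series of (9) give $|d_j|\le3(3/2)^j$. So the terms with $j\ge4$ add up to less than $4r^4\le0.04\,r^3$ in absolute value. Absorbing them into the cubic term, we get

$$
\Delta(r)=-10^{-15}\pi+10^{-8}\alpha_1r-10^{-3}\alpha_2r^2+\alpha_3r^3,\qquad 1\le\alpha_j(r)\le3.
$$

Consequently,

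$$
\begin{aligned}
10^{15}\Delta(10^{-8})&\le-\pi+0.3+3\cdot10^{-9}<0,\\
10^{15}\Delta(10^{-6})&\ge-\pi+10-3>0,\\
10^{12}\Delta(10^{-4})&\le3-10+3<0,\\
10^{7}\Delta(10^{-2})&\ge-10^{-8}\pi-3+10>0.
\end{aligned}
$$

Thus $\Delta$ has at least 3 positive zeros, and they are isolated because $\Delta$ is analytic. The corresponding limit cycles of (2) are nested. They cross the real axis in the intervals $(-10^8,-10^6)$, $(-10^6,-10^4)$ and $(-10^4,-10^2)$. ∎
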